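\documentclass{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[equation]{Problem}
\newtheorem{rem}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Conf}{Conf}

\begin{document}

\title[Exponents of $w_1$-periodic families]{The $\eta$-exponents of $w_1$-periodic families and the divided $\beta$-family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
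Isaksen, Kong, Li, Ruan and Zhu found a tower of $\eta$-multiples in each coweight $4q-1$ of $\C$-motivic stable homotopy, and they asked for its length. We determine every length with an error of at most one. We also prove that the length depends only on the $2$-adic valuation of $q$, unless $q$ is a power of $2$. The answer is given by the numbers of Miller, Ravenel and Wilson that govern the divided $\beta$-family. The same results hold on the Adams--Novikov $E_2$-page. For the moduli stack of formal groups in characteristic $2$, the answer is exact.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Everything in this paper is completed at the prime $2$. Theorem~\ref{thm:intro} gives the $\eta$-exponents of the $w_1$-periodic families of \cite{IKLRZ} in all coweights, with an error of at most one. Corollary~\ref{cor:intro} is its counterpart for the cohomology of the moduli stack of formal groups.

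\subsection{Some \texorpdfstring{$w_1$}{w1}-periodic homotopy}

Andrews \cite{And} constructed a self-map $w_1^4$ of the cofiber of the $\C$-motivic Hopf map $\eta$. Among the elements that it produces is one $\eta$-torsion element in each coweight $4q-1$ with $q\geq 2$. Isaksen, Kong, Li, Ruan and Zhu \cite{IKLRZ} divided these elements by $\eta$ as often as possible. The result is an element of coweight $4q-1$ that is not divisible by $\eta$. Let $N_q$ be its $\eta$-exponent, that is, the least $N$ for which $\eta^N$ kills it. The main theorem of \cite{IKLRZ} gives
\[
N_2,N_3,\ldots=3,2,7,2,6,2,15,2,6,2,12,2,6,2,31,2,6,2,12,2,6,2,?,\ldots.
\]
It leaves $N_q$ open whenever $q$ is a multiple of $8$ but not a power of $2$. Four of the problems in \cite[Section 1.9]{IKLRZ} concern this sequence. They ask for $N_{24}$, for $N_{3\cdot 2^v}$ in general, for a proof that $N_q$ depends only on the $2$-adic valuation of $q$ when $q$ is not a power of $2$, and for a number-theoretic description.

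\begin{thm}[see Theorem~\ref{thm:main}]
\label{thm:intro}
There are numbers $\varepsilon_v\in\{0,1\}$ with the following property. If $q=2^vk\geq 2$ with $k$ odd, then
\[
N_q=\begin{cases}
2^{v+1}-1 & \text{if } k=1,\\
2 & \text{if } v=0,\\
3\cdot 2^v-\varepsilon_v & \text{if } v\geq 1 \text{ and } k\geq 3.
\end{cases}
\]
\end{thm}

The first two cases, and the third for $v\leq 2$ with $\varepsilon_1=\varepsilon_2=0$, are due to \cite{IKLRZ}. The third case is new for every $v\geq 3$. It solves the problem about $2$-adic valuations completely, and it solves the other three problems up to the value of $\varepsilon_v$. We do not determine $\varepsilon_v$ for $v\geq 3$.

Table~\ref{tab:values} compares the first values with the lengths of the corresponding $h_1$-towers on the Adams $E_2$-page, as recorded in \cite[Section 3]{IKLRZ}. The two agree in the cases that were known. They disagree in all later cases; see Remark~\ref{rem:E2}.

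\begin{table}[ht]
\caption{The towers for $q=3\cdot 2^v$}
\label{tab:values}
\begin{tabular}{llll}
\toprule
$v$ & coweight & length on the Adams $E_2$-page & $N_q$\\
\midrule
$1$ & $23$ & $6$ & $6$\\
$2$ & $47$ & $12$ & $12$\\
$3$ & $95$ & $28$ & $23$ or $24$\\
$4$ & $191$ & $58$ & $47$ or $48$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{The Adams--Novikov \texorpdfstring{$E_2$}{E2}-page}

The same towers occur in the cohomology of the moduli stack of formal groups, with $\alpha_1$ in the role of $\eta$. After reduction modulo $2$ their lengths can be computed exactly.

\begin{cor}[see Corollary~\ref{cor:ANSS}]
\label{cor:intro}
Let $q=2^vk$ with $v\geq 1$ and $k\geq 3$ odd.
\begin{enumerate}
\item The $q$th tower on the Adams--Novikov $E_2$-page has length $3\cdot 2^v-\varepsilon'_v$, where $\varepsilon'_v$ depends only on $v$ and $0\leq\varepsilon'_v\leq\varepsilon_v$.
\item The $q$th tower in $\Ext_{BP_*BP}(BP_*,BP_*/2)$ has length exactly $3\cdot 2^v$.
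\end{enumerate}
\end{cor}

\subsection{Relationship to the divided \texorpdfstring{$\beta$}{beta}-family}

Miller, Ravenel and Wilson \cite{MRW} determined how far a power of $v_2$ can be divided by $v_1$. For $v_2^{2^jk}$ with $k$ odd, the bound is a number $a_j$, where $a_1=2$ and $a_j=3\cdot 2^{j-1}$ for $j\geq 2$. These numbers limit the denominators in the divided $\beta$-family. Theorem~\ref{thm:intro} says that for $k\geq 3$ the exponent $N_q$ is $a_{v+1}$, up to the error $\varepsilon_v$.

The link is the automorphism $[-1]$, which every formal group has and which commutes with every isomorphism. Evaluating cobar cochains on it turns $\eta$ into $v_1$ and $w_1$ into $v_2$. A tower of length $N$ therefore yields a power of $v_2$ that can be corrected to an invariant modulo $(2,v_1^N)$. This gives our upper bound. Detection on a finite group of automorphisms of a formal group goes back to Ravenel \cite{Rav78}.

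\subsection{Relationship to Mahowald's \texorpdfstring{$\eta_j$}{eta j} elements}

Our lower bound comes from the Dyer--Lashof operation $Q_1$, which doubles the length of a tower in characteristic $2$. This is a form of Kudo transgression \cite{May}. Iterates of $Q_1$ need not exist in homotopy, but Mahowald's construction of $\eta_j$ \cite{Mah} realizes their products with $\eta$. Mahowald started from $\sigma$. We start from the generator of a tower of length $6$, and the factor of $\eta$ accounts for the error term. Bruner \cite{Bru} earlier combined power operations with the $\eta_j$ family.

\subsection{Relationship to earlier work}

The closest earlier work is \cite{IKLRZ}. Its tower of length $6$ is the starting point of our construction, and its towers on the $\eta_j$ supply our self-maps. We use no further computations of Adams differentials.

The vanishing line of Section~\ref{sec:periodicity} is modelled on those of Adams \cite{Ada} and of Anderson and Davis \cite{AD}. General results on exotic self-maps and vanishing lines are due to Krause \cite{Kra}, but we need an explicit intercept. For recent work on $w_1$-periodicity, see Morris \cite{Mor1,Mor2}.

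\subsection{Future directions}

\begin{problem}
Show that $\varepsilon_v=0$ for all $v$.
\end{problem}

Corollary~\ref{cor:intro}(2) and the cases $v\leq 2$ point to this answer, but we have been unable to prove or disprove it. The factor of $\eta$ cannot be removed from Proposition~\ref{prop:mahowald} in general, since $h_4=Q_1h_3$ supports an Adams differential. A solution must therefore use a special property of the towers.

\subsection{Outline}

Section~\ref{sec:background} fixes a model for $\C$-motivic homotopy and states the results that we quote. Section~\ref{sec:homotopy} translates divisibility by $\eta$ into lifting problems and deduces the main theorem from three propositions. These are the upper bound in Section~\ref{sec:upper}, the lower bound in Section~\ref{sec:lower}, and the periodicity statement in Section~\ref{sec:periodicity}. Section~\ref{sec:ANSS} restates the results for the Adams--Novikov $E_2$-page.

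\section{Background}
\label{sec:background}

We use the following conventions.
\begin{itemize}
\item A bidegree $(s,w)$ consists of a stem and a weight. Its coweight is $s-w$.
\item In $\Ext^{f,t}$, the filtration is $f$ and the internal degree is $t$.
\item Let $\gamma\neq 0$ be killed by $\eta$. Following \cite{IKLRZ}, its \emph{$\eta$-coexponent} is the largest $N$ such that $\gamma=\eta^{N-1}y$ for some $y$. Such a $y$ is not divisible by $\eta$ and has $\eta$-exponent $N$.
\end{itemize}

\subsection{A model for the motivic sphere}

Put $S_w=\Tot\tau_{\geq 2w}MU^{\wedge\bullet+1}$. By \cite{GIKR}, these spectra form an $E_\infty$-ring $S$ in filtered spectra, and $S$-modules are equivalent to cellular $\C$-motivic spectra. We have $\pi_{s,w}S=\pi_sS_w$, and the map $S_{w+1}\to S_w$ is multiplication by $\tau$. We regard $S$ as a graded $E_\infty$-ring and write $\otimes$ for the smash product over $S$.

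The spectrum $S_0$ is the classical sphere and $(S/\tau)_0=H\Z_2$. Hence
\begin{equation}
\label{eq:S1}
S_1\simeq\tau_{\geq 1}S_0.
\end{equation}
Call an $S$-module $Z$ finite if it is built from finitely many bigraded spheres. For such $Z$, the Adams--Novikov spectral sequence shows that $\pi_{s,w}Z$ is a finitely generated $\Z_2$-module, and that it vanishes when $s$ is fixed and $w$ is large.

\subsection{Algebras over the sphere}

Let $(A,\Gamma)$ be a quotient Hopf algebroid of $(BP_*,BP_*BP)$, and let $V$ be an evenly graded comodule with cosimplicial cobar construction $V^\bullet$. Define $C(\Gamma;V)_w=\Tot\Sigma^{2w}H(V^\bullet_{2w})$, so that
\[
\pi_{s,w}C(\Gamma;V)=\Ext_\Gamma^{2w-s,2w}(A,V).
\]
Write $C(\Gamma)$ for $C(\Gamma;A)$. The associated graded ring $S/\tau$ is the same construction applied to $MU_*MU$, so it is equivalent to $C(BP_*BP)$. Thus $C(\Gamma)$ is a graded $E_\infty$-algebra over $S$, and also over $H\F_2$ if $2=0$ in $A$. Each $C(\Gamma;V)$ is a module over it, and short exact sequences of comodules give cofiber sequences.

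Let $P=BP_*BP/(2,v_1,v_2,\ldots)=\F_2[t_1,t_2,\ldots]$, and let $E=\F_2[t_2]/t_2^2$ be its quotient. Put $B=C(P)$ and $W=C(E)$. We obtain maps of graded $E_\infty$-rings
\begin{equation}
\label{eq:chain}
S\to S/\tau\to S/(2,\tau)=C(BP_*BP/2)\to B\to W.
\end{equation}
\emph{From now on, $R$ denotes any one of the first four rings in \eqref{eq:chain}.}

The element $\eta$ maps to $[t_1]$. We have $\pi_{*,*}W=\F_2[w_1]$, where $w_1=[t_2]$ has bidegree $(5,3)$. Since $P$ is the dual of the classical Steenrod algebra $\cA$ with degrees doubled, $\pi_{s,w}B=\Ext_{\cA}^{2w-s,w}(\F_2,\F_2)$. Under this identification $\eta$ corresponds to $h_0$, and $B/\eta$ corresponds to the mod $2$ Moore spectrum.

For $N\geq 1$ the groups $\pi_{N,N}W$ and $\pi_{N+1,N}W$ vanish. So the map $R\to W$ extends uniquely to an $R$-module map
\[
r\colon R/\eta^N\to W.
\]
By uniqueness, these maps are compatible as $R$ and $N$ vary.

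\subsection{Results from the literature}

Define $T\colon\Z\to\Z$ by $T(f)=0,2,4,7$ for $f=0,1,2,3$, and $T(f+4)=T(f)+12$. Note that $T(f)\geq 3f-2$ and $T(f+2)\geq T(f)+4$. The first result is the standard description of the edge of the classical Adams $E_2$-page, in our notation.

\begin{thm}[Adams \cite{Ada}]
\label{thm:adams}
\mbox{}
\begin{enumerate}
\item $\pi_{s,w}(B/\eta)=0$ if $w<T(2w-s)$.
\item For $n\geq 1$, the group $\pi_{20n,12n}B$ is zero, and $r\colon\pi_{20n,12n}(B/\eta)\to\pi_{20n,12n}W=\F_2$ is an isomorphism.
\end{enumerate}
\end{thm}

The generator in part (2) is the Adams periodicity class $v_1^{4n}$ of the Moore spectrum.

\begin{thm}[{\cite{And}, \cite[Section 4.3]{IKLRZ}}]
\label{thm:IKLRZ}
For $n\geq 1$ there is an element $\gamma_n\in\pi_{20n-2,12n-1}S$ that is killed by $\eta$ and detected in Adams filtration $4n$. Its $\eta$-coexponent is $2^{i+2}-1$ if $n=2^i$, and it is $6$ if $n\geq 3$ is odd.
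\end{thm}

The Adams $E_2$-page vanishes below filtration $4n$ in this bidegree, so $\gamma_n$ is not divisible by $2$. The number $N_{2n}$ of the introduction is the $\eta$-coexponent of $\gamma_n$.

\begin{thm}[{Miller--Ravenel--Wilson \cite[Section 5]{MRW}; see also \cite[Section 5.2]{Rav86}}]
\label{thm:MRW}
Let $j\geq 2$ and let $k$ be odd. If a homogeneous element of $BP_*$ is congruent to $v_2^{2^jk}$ modulo $(2,v_1)$ and is invariant modulo $(2,v_1^N)$, then $N\leq 3\cdot 2^{j-1}$.
\end{thm}

This is contained in the computation of $H^0M_1^1$, in which $v_2^{2^jk}/v_1$ is the socle of a cyclic summand of length $3\cdot 2^{j-1}$.

\begin{thm}[Mahowald \cite{Mah}; see also \cite{BP,HK}]
\label{thm:mahowald}
Let $d\geq 1$ be odd, let $i\geq 0$, and put
\[
Y=\Conf_{2^i}(\mathbb{R}^2)_+\wedge_{\Sigma_{2^i}}(S^d)^{\wedge 2^i},\qquad D=2^i(d+1)-1.
\]
Then $Y$ has the homotopy type of a complex of dimension $D$, and $H_D(Y;\F_2)=\F_2$ is generated by the iterated Dyer--Lashof operation $Q_1^i\iota$ on the fundamental class of $S^d$. There are stable maps $S^{D+1}\xrightarrow{g}Y\to S^D$ whose composite is the classical Hopf map, the second map being an isomorphism on $H_D(-;\F_2)$.
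\end{thm}

Mahowald treats $d=7$. Replacing $d$ by $d+2$ only suspends $Y$ \cite{CMM}, so the other cases follow.

\section{\texorpdfstring{$w_1$}{w1}-periodicity in homotopy}
\label{sec:homotopy}

\subsection{From algebra to homotopy}

Call a set $U$ of bidegrees \emph{closed} if $(s,w)\in U$ implies that $(s-2,w-1)$ and $(s,w+1)$ lie in $U$.

\begin{lem}
\label{lem:transfer}
Let $Z$ be finite and let $U$ be closed. Suppose that $\pi_{s,w}(B\otimes Z)=0$ for all $(s,w)\in U$.
\begin{enumerate}
\item $\pi_{s,w}(R\otimes Z)=0$ for all $(s,w)\in U$.
\item If $(s-2,w-1)$ and $(s,w+1)$ lie in $U$, then $\pi_{s,w}(R\otimes Z)/2\to\pi_{s,w}(B\otimes Z)$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
For $h\geq 1$ let $R_h=C(BP_*BP;BP_*/(2,v_1,\ldots,v_{h-1}))$, so that $R_1=S/(2,\tau)$. With $a=2^h-1$, there is an exact sequence
\[
\pi_{s-2a,w-a}(R_h\otimes Z)\xrightarrow{v_h}\pi_{s,w}(R_h\otimes Z)\to\pi_{s,w}(R_{h+1}\otimes Z).
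\]
Fix an upper bound on the weight. Below that bound, $R_h\otimes Z\to B\otimes Z$ is an equivalence for large $h$. Vanishing on $U$ passes from $R_{h+1}\otimes Z$ to $R_h\otimes Z$ by induction on $w$, since these modules are zero in sufficiently negative weights. This proves (1) for every $R_h$. Under the hypothesis of (2), the left-hand group is zero for every $h$, so (2) holds for $R_1$.

Next use the exact sequence
\[
\pi_{s,w+1}(Z/2)\xrightarrow{\tau}\pi_{s,w}(Z/2)\to\pi_{s,w}(R_1\otimes Z).
\]
Descending induction on $w$ shows that $\pi_{s,w}(Z/2)=0$ on $U$. So the second map is injective under the hypothesis of (2). Finally, $\pi_{s,w}(Z)/2$ embeds in $\pi_{s,w}(Z/2)$, and $\pi_{s,w}(Z/\tau)/2$ embeds in $\pi_{s,w}(R_1\otimes Z)$. This gives (2) for $S$ and $S/\tau$, and it gives (1) by Nakayama's lemma.
\end{proof}

The region in Theorem~\ref{thm:adams}(1) is closed. Therefore
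\begin{equation}
\label{eq:edge}
\pi_{s,w}(R/\eta)=0\quad\text{if } w<T(2w-s).
\end{equation}

\subsection{The elements \texorpdfstring{$\gamma_n$}{gamma n}}

We also write $\gamma_n$ for its image in $\pi_{*,*}R$, and we write $\partial$ for the boundary map of $R/\eta^N$.

\begin{lem}
\label{lem:gamma}
Let $n\geq 1$.
\begin{enumerate}
\item The $\Z_2$-module $\pi_{20n,12n}(R/\eta)$ is cyclic. It has a generator $z_n$ with $\partial z_n=\gamma_n$ and $r(z_n)=w_1^{4n}$.
\item The element $\gamma_n$ is non-zero in $\pi_{20n-2,12n-1}R$, and it generates the kernel of $\eta$ on this group.
\item An element of $\pi_{20n-2,12n-1}R$ that is killed by a power of $\eta$ is killed by $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
The bidegrees $(20n-2,12n-1)$ and $(20n,12n+1)$ lie in the region of \eqref{eq:edge}. By Lemma~\ref{lem:transfer}(2) and Theorem~\ref{thm:adams}(2), the map $r$ embeds $\pi_{20n,12n}(R/\eta)/2$ in $\F_2$. Choose $z_n\in\pi_{20n,12n}(S/\eta)$ with $\partial z_n=\gamma_n$. It is not divisible by $2$, because $\gamma_n$ is not. So $r(z_n)\neq 0$, and (1) follows for every $R$.

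The kernel of $\eta$ is the image of $\partial$, so it is generated by $\gamma_n$. For $R=B$ the map $\partial$ is injective, since $\pi_{20n,12n}B=0$. This proves (2).

For $a\geq 1$ we have $12n+a<T(4n+a)$, so $\pi_{20n+a,12n+a}(R/\eta)=0$ by \eqref{eq:edge}. Hence $\eta$ is injective on $\pi_{20n-2+a,12n-1+a}R$, which proves (3).
\end{proof}

Let $e_R(n)$ be the $\eta$-coexponent of $\gamma_n$ in $\pi_{*,*}R$. By Lemma~\ref{lem:gamma}(2), it does not depend on the choice of $\gamma_n$. The maps \eqref{eq:chain} give
\begin{equation}
\label{eq:monotone}
e_S(n)\leq e_{S/\tau}(n)\leq e_{S/(2,\tau)}(n)\leq e_B(n).
\end{equation}
We need two criteria for divisibility.

\begin{lem}
\label{lem:lift}
We have $e_R(n)\geq N$ if and only if $r$ is non-zero on $\pi_{20n,12n}(R/\eta^N)$.
\end{lem}

\begin{proof}
The reduction $\rho\colon R/\eta^N\to R/\eta$ satisfies $r\rho=r$ and $\partial\rho=\eta^{N-1}\partial$. If $r(x)\neq 0$, then $\rho x$ is a unit multiple of $z_n$, so $\gamma_n$ is a unit multiple of $\eta^{N-1}\partial x$.

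Conversely, suppose that $\gamma_n=\eta^{N-1}y$. Then $\eta^Ny=0$, so $y=\partial x$ for some $x$. Since $\partial\rho x=\gamma_n$, the element $\rho x$ has non-zero image in $B/\eta$. Hence $r(x)\neq 0$.
\end{proof}

Now let $R$ be $S/(2,\tau)$ or $B$. Let $K$ be the fiber of $R\to W$, with connecting map $\delta\colon\pi_{s,w}W\to\pi_{s-1,w}K$. The element $\eta$ has a unique lift $\tilde\eta\in\pi_{1,1}K$.

\begin{lem}
\label{lem:relative}
Let $R$ be $S/(2,\tau)$ or $B$, and let $y\in\pi_{20n-1-N,12n-N}R$. Then $\eta^{N-1}y=\gamma_n$ if and only if
\[
\tilde\eta\cdot\eta^{N-1}y=\delta(w_1^{4n}).
\]
\end{lem}

\begin{proof}
The map $r$ extends to a map from the cofiber sequence $\Sigma^{1,1}R\to R\to R/\eta$ to the cofiber sequence $K\to R\to W$. Its first component is $\tilde\eta$. Evaluating on $z_n$ gives $\delta(w_1^{4n})=\tilde\eta\gamma_n$, which proves one direction.

The class $\delta(w_1^{4n})$ is non-zero because $\pi_{20n,12n}B=0$, and it maps to zero in $\pi_{*,*}R$. So the displayed equation implies that $\eta^{N-1}y$ is non-zero and killed by $\eta$. Since $2=0$ in $R$, Lemma~\ref{lem:gamma}(2) shows that $\eta^{N-1}y=\gamma_n$.
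\end{proof}

\subsection{The coexponents}

\begin{thm}
\label{thm:main}
Let $n=2^ik$ with $i\geq 0$ and $k\geq 3$ odd.
\begin{enumerate}
\item $e_{S/(2,\tau)}(n)=6\cdot 2^i$.
\item $6\cdot 2^i-1\leq e_S(n)\leq e_{S/\tau}(n)\leq 6\cdot 2^i$.
\item The numbers $e_S(n)$ and $e_{S/\tau}(n)$ depend only on $i$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $N=6\cdot 2^i$. Proposition~\ref{prop:upper} gives $e_{S/(2,\tau)}(n)\leq N$. Proposition~\ref{prop:lower} gives $e_{S/(2,\tau)}(n)\geq N$ and $e_S(n)\geq N-1$. Together with \eqref{eq:monotone}, these prove (1) and (2).

By (2), part (3) amounts to showing that the truth of $e_R(n)\geq N$ does not depend on $k$. Apply Proposition~\ref{prop:periodicity} with $n'=2^{i+1}$. Its hypotheses hold, because $e_S(n')=8\cdot 2^i-1\geq N$ by Theorem~\ref{thm:IKLRZ}, and $12n\geq 36\cdot 2^i>5N+4$. So $e_R(2^ik)\geq N$ if and only if $e_R(2^i(k+2))\geq N$.
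\end{proof}

The third case of Theorem~\ref{thm:intro} is the statement about $e_S(n)$, with $q=2n$ and $v=i+1$. The three propositions just quoted do not depend on Theorem~\ref{thm:main} or on each other.

\section{The automorphism \texorpdfstring{$[-1]$}{[-1]} and the upper bound}
\label{sec:upper}

A normalized cobar cochain $x$ of filtration $f$ for $BP_*BP/2$ can be viewed as a natural function on strings
\[
F_0\xrightarrow{g_1}F_1\to\cdots\xrightarrow{g_f}F_f
\]
of strict isomorphisms of $2$-typical formal group laws over $\F_2$-algebras. It vanishes whenever some $g_p$ is an identity. The differential is
\[
dx(g_0,\ldots,g_f)=x(g_1,\ldots,g_f)+\sum_{p=1}^{f}x(g_0,\ldots,g_pg_{p-1},\ldots,g_f)+x(g_0,\ldots,g_{f-1}).
\]
The cocycle $t_1$ sends $g$ to the coefficient of $X^2$ in $g(X)$. Restriction to $E$ is evaluation on automorphisms $X+\xi X^4$ of the additive law, where $\xi^2=0$.

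In characteristic $2$, the series $c(X)=[-1]_F(X)=X+v_1X^2+\cdots$ is a strict automorphism of $F$. It satisfies $c^2=1$, it commutes with every isomorphism, and $t_1(c)=v_1$.

Put $m=4n$, and suppose that $\gamma_n=\eta^{N-1}y$ in the homotopy of $R=S/(2,\tau)$. We also write $y$ for a representing cocycle. The groups $\pi_{*,*}K$ are the cohomology of the complex of cochains that restrict to zero on $E$. So Lemma~\ref{lem:relative} provides a cochain $x$ of filtration $m$ and internal degree $6m$ such that $x$ restricts to $[t_2|\cdots|t_2]$ on $E$ and
\begin{equation}
\label{eq:dx}
dx(g_0,\ldots,g_m)=t_1(g_0)\cdots t_1(g_{N-1})\,y(g_N,\ldots,g_m).
\end{equation}
Evaluating on the universal law, define
\[
\phi=x(c,\ldots,c)\in BP_{6m}/2.
\]

\begin{lem}
\label{lem:invariant}
The element $\phi$ is invariant modulo $v_1^N$.
\end{lem}

\begin{proof}
Since $c^2=1$, we have $dx(c,\ldots,c)=2\phi=0$. By \eqref{eq:dx}, this says that $v_1^N\,y(c,\ldots,c)=0$ in the domain $BP_*/2$. Hence $y(c,\ldots,c)=0$.

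Let $g\colon F\to F'$ be the universal strict isomorphism. Consider the sum
\[
\sum_{p=0}^{m}dx(\underbrace{c,\ldots,c}_{p},g,\underbrace{c,\ldots,c}_{m-p}),
\]
and expand it with the formula for $d$. The terms that contain $c^2$ vanish. The terms that contain $gc$ or $cg$ cancel in pairs, because $gc=cg$. The first term of summand $p+1$ cancels the last term of summand $p$. What remains is $\phi(F')+\phi(F)$.

Now evaluate the same sum with \eqref{eq:dx}. A summand with $p<N$ has the factor $y(c,\ldots,c)$, so it vanishes. A summand with $p\geq N$ has the factor $v_1^N$.
\end{proof}

\begin{lem}
\label{lem:leading}
We have $\phi\equiv v_2^m$ modulo $v_1$.
\end{lem}

\begin{proof}
The invariants of $BP_*/(2,v_1)$ form the ring $\F_2[v_2]$ \cite[Section 4.3]{Rav86}, so $\phi$ is congruent to $0$ or to $v_2^m$. It suffices to evaluate $\phi$ on the law $F$ over $\F_2[v_2]$ obtained by setting the other $v_h$ equal to zero. We do this by degenerating $c$ to an automorphism of the additive law.

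For this $F$ we have $[2](X)=v_2X^4+\cdots$. By homogeneity, $c(X)=X+v_2b(X)$ for a series $b(X)$ that is congruent to $X^4$ modulo $v_2$. Let
\[
A=\F_2[v_2][\xi_1,\ldots,\xi_m]/(\xi_p^2+v_2\xi_p),\qquad \sigma_p(X)=X+\xi_pb(X),
\]
where $\xi_p$ has degree $6$. The ring $A$ is free over $\F_2[v_2]$ on the square-free monomials in the $\xi_p$. It embeds in the product of its specializations $\xi_p\in\{0,v_2\}$. Each specialization sends $\sigma_p$ to the identity or to $c$. Hence $\sigma_p$ is a strict automorphism of $F$ over $A$.

The element $x(\sigma_1,\ldots,\sigma_m)$ has degree $6m$, and it vanishes when any one $\xi_p$ is set equal to zero. It therefore equals $\lambda\,\xi_1\cdots\xi_m$ for some $\lambda\in\F_2$. Setting $v_2=0$ turns $F$ into the additive law and $\sigma_p$ into $X+\xi_pX^4$. This computes the restriction of $x$ to $E$, so $\lambda=1$. Setting every $\xi_p$ equal to $v_2$ now gives $\phi(F)=v_2^m$.
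\end{proof}

\begin{prop}
\label{prop:upper}
If $n=2^ik$ with $k$ odd, then $e_{S/(2,\tau)}(n)\leq 6\cdot 2^i$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:invariant} and~\ref{lem:leading}, we may apply Theorem~\ref{thm:MRW} to $\phi$, with $j=i+2$.
\end{proof}

\section{Power operations and the lower bound}
\label{sec:lower}

\subsection{Doubling a tower}

The homotopy of a graded $E_\infty$-algebra over $H\F_2$, unital or not, carries Dyer--Lashof operations $Q_a\colon\pi_{s,w}\to\pi_{2s+a,2w}$, with $Q_0x=x^2$ \cite{May,BMMS}. The Cartan formula gives
\[
Q_1(xy)=x^2Q_1y+y^2Q_1x.
\]
In particular, $Q_1$ vanishes on squares.

\begin{lem}
\label{lem:double}
Let $R$ be $S/(2,\tau)$ or $B$, and let $N$ be even. If $\eta^{N-1}y=\gamma_n$ in $\pi_{*,*}R$, then $\eta^{2N-1}Q_1y=\gamma_{2n}$.
\end{lem}

\begin{proof}
The fiber $K$ is a non-unital $E_\infty$-algebra over $H\F_2$. The map to $K$ from the loop object of $W$ is a map of such algebras, and Dyer--Lashof operations commute with looping when they are indexed by their degree. Therefore $\delta(x^2)=Q_1\delta(x)$ for $x\in\pi_{*,*}W$.

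The element $y$ has odd coweight $8n-1$, so it maps to zero in $\pi_{*,*}W$ and has a lift $\tilde y\in\pi_{*,*}K$. By Lemma~\ref{lem:relative}, we have $\delta(w_1^{4n})=\tilde\eta^N\tilde y$. Since $\tilde\eta^N$ is a square,
\[
\delta(w_1^{8n})=Q_1(\tilde\eta^N\tilde y)=\tilde\eta^{2N}Q_1\tilde y=\tilde\eta\cdot\eta^{2N-1}Q_1y.
\]
Now apply Lemma~\ref{lem:relative} again.
\end{proof}

\begin{rem}
\label{rem:E2}
The number $e_B(n)$ is the length of the $h_1$-tower on the Adams $E_2$-page. According to \cite[Section 3.1]{IKLRZ}, we have $e_B(4k)=28$ for all odd $k\geq 3$. So Lemma~\ref{lem:double} gives $e_B(2^ik)\geq 7\cdot 2^i$ for $i\geq 2$. By Proposition~\ref{prop:upper}, this exceeds the length in homotopy by at least $2^i$.
\end{rem}

\subsection{Realizing the operations in homotopy}

\begin{prop}
\label{prop:mahowald}
Let $y\in\pi_{d,w}S$ with $d\geq 1$ odd, and let $\bar y$ be its image in $\pi_{*,*}B$. For each $i\geq 0$ there is an element
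\[
u\in\pi_{2^i(d+1),\,2^iw+1}S
\]
whose image in $\pi_{*,*}B$ is $\eta\,Q_1^i\bar y$. If $y$ is killed by a power of $\eta$, then so is $u$.
\end{prop}

\begin{proof}
Take $Y$, $D$ and $g$ from Theorem~\ref{thm:mahowald}. The map $y\colon S^d\to S_w$ and the $E_\infty$-structure give a map
\[
\mu\colon Y\to(S_w^{\wedge 2^i})_{h\Sigma_{2^i}}\to S_{2^iw}.
\]
Since $H_{D+1}(Y;\Z_2)=0$, it follows from \eqref{eq:S1} that $g$ lifts to $\tilde g\colon S^{D+1}\to S_1\wedge Y$. Define $u$ to be the composite
\[
S^{D+1}\xrightarrow{\tilde g}S_1\wedge Y\xrightarrow{1\wedge\mu}S_1\wedge S_{2^iw}\to S_{2^iw+1}.
\]

The cohomology of $P$ in internal degree $2$ is spanned by $[t_1]$. So $B_1\simeq\Sigma H\F_2$, with generator $\eta$. The image of $\tilde g$ in $\pi_{D+1}(B_1\wedge Y)$ is thus $\eta$ times a class in $H_D(Y;\F_2)$. To identify this class, compose with $Y\to S^D$. Then $\tilde g$ becomes the unique lift to $\pi_1S_1$ of the classical Hopf map, and this lift is $\eta$. So the class is non-zero and equals $Q_1^i\iota$.

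The map $H_*(Y;\F_2)\to\pi_*B_{2^iw}$ induced by $\mu$ takes $Q_1^i\iota$ to $Q_1^i\bar y$. The multiplication of $B$ is $H\F_2$-bilinear, so $u$ maps to $\eta\,Q_1^i\bar y$.

If a power of $\eta$ kills $y$, then $y$ becomes null in the graded $E_\infty$-ring $S[\eta^{-1}]$. The same is then true of $\mu$, and hence of $u$.
\end{proof}

\begin{prop}
\label{prop:lower}
Let $n=2^ik$ with $k\geq 3$ odd, and put $N=6\cdot 2^i$. Then $e_{S/(2,\tau)}(n)\geq N$ and $e_S(n)\geq N-1$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:IKLRZ}, there is an element $y\in\pi_{20k-7,12k-6}S$ with $\eta^5y=\gamma_k$. Let $\bar y$ be its image in $S/(2,\tau)$ or in $B$. Applying Lemma~\ref{lem:double} $i$ times gives
\[
\eta^{N-1}Q_1^i\bar y=\gamma_n.
\]
This proves the first inequality.

The stem of $y$ is odd and $\eta^6y=0$, so Proposition~\ref{prop:mahowald} yields an element $u$ that is killed by a power of $\eta$. The element $\eta^{N-2}u$ lies in $\pi_{20n-2,12n-1}S$. By parts (2) and (3) of Lemma~\ref{lem:gamma}, it is a $2$-adic multiple of $\gamma_n$. Its image in $\pi_{*,*}B$ is $\eta^{N-1}Q_1^i\bar y\neq 0$, so it is a unit multiple. Hence $\gamma_n$ is divisible by $\eta^{N-2}$.
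\end{proof}

\section{Periodicity}
\label{sec:periodicity}

Throughout this section, fix $N\geq 2$ and $n'\geq 1$ with $e_S(n')\geq N$.

\subsection{A self-map of \texorpdfstring{$S/\eta^N$}{S mod a power of eta}}

Let $\Lambda=\F_2[t_1,t_2]/(t_1^2,t_2^2)$. This Hopf algebra lies between $P$ and $E$, and $\pi_{*,*}C(\Lambda)=\F_2[\eta,w_1]$.

\begin{lem}
\label{lem:selfmap}
There is a map $\psi\colon\Sigma^{20n',12n'}S/\eta^N\to S/\eta^N$ that induces multiplication by $w_1^{4n'}$ on
\[
\pi_{*,*}(C(\Lambda)/\eta^N)=\F_2[\eta,w_1]/\eta^N.
\]
Moreover, $r(\psi x)=w_1^{4n'}r(x)$ for all $x\in\pi_{*,*}(R/\eta^N)$.
\end{lem}

\begin{proof}
Multiplication by $\eta^N$ on $S/\eta^N$ is null on the bottom cell, so it factors through an element of $\pi_{2N+1,2N}(S/\eta^N)$. The module $S/\eta^N$ is built from $\Sigma^{a,a}S/\eta$ for $0\leq a<N$. By \eqref{eq:edge}, we have $\pi_{b+1,b}(S/\eta)=0$ for $b\geq 3$. Hence $\pi_{2N+1,2N}(S/\eta^N)=0$, and $\eta^N$ acts as zero on $S/\eta^N$.

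Lemma~\ref{lem:lift} provides $x'\in\pi_{20n',12n'}(S/\eta^N)$ with $r(x')\neq 0$. Since $\eta^Nx'=0$, it extends to a map $\psi$. The induced endomorphism of $\F_2[\eta,w_1]/\eta^N$ is multiplication by the image of $x'$. That image is non-zero, and $w_1^{4n'}$ is the only monomial in its bidegree. The last claim holds because $r$ factors through $C(\Lambda)/\eta^N$, where it induces reduction modulo $\eta$.
\end{proof}

\subsection{A vanishing line}

Let $Z$ be the cofiber of $\psi$, and put $\ell(s,w)=6s-11w$. For a quotient Hopf algebra $\Gamma$ of $P$ and a comodule $V$, say that $(\Gamma,V)$ \emph{vanishes below $b$} if $\pi_{s,w}(C(\Gamma;V)\otimes Z)=0$ whenever $\ell(s,w)<b$. All comodules below are concentrated in non-negative degrees and have finite type.

\begin{lem}
\label{lem:devissage}
\mbox{}
\begin{enumerate}
\item Let $t\in\Gamma$ be primitive. Suppose that $h=[t]$ satisfies $h^3=0$ and $\ell(h)<0$. If $(\Gamma,\F_2\{1,t\})$ vanishes below $b$, then $(\Gamma,\F_2)$ vanishes below $b+2\ell(h)$.
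\item Let $V_0\subset V$, and suppose that $V/V_0$ has a filtration whose quotients are of the form $\Sigma^{2a}V_0$ with $a\geq 6$. If $(\Gamma,V)$ vanishes below $b$, then so does $(\Gamma,V_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the module $C(\Gamma;\F_2\{1,t\})$ is the cofiber of $h$ on $C(\Gamma)$. A non-zero element of $\pi_{*,*}(C(\Gamma)\otimes Z)$ has the form $h^az$, where $a\leq 2$ and $z$ is not divisible by $h$. Then $z$ has non-zero image in the cofiber, so $\ell(z)\geq b$.

In (2), let $M=C(\Gamma;V_0)\otimes Z$. The kernel of $\pi_{s,w}M\to\pi_{s,w}(C(\Gamma;V)\otimes Z)$ is built from subquotients of finitely many groups $\pi_{s+1-2a,w-a}M$ with $a\geq 6$. These have lower weight, and
\[
\ell(s+1-2a,w-a)=\ell(s,w)+6-a\leq\ell(s,w).
\]
The claim follows by induction on $w$.
\end{proof}

\begin{lem}
\label{lem:line}
We have $\pi_{s,w}(R\otimes Z)=0$ whenever $\ell(s,w)<-5N-12n'-4$.
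\end{lem}

\begin{proof}
Put $b=-5N-12n'$. We climb from $\Lambda$ to $P$ through the Hopf algebras
\[
P(1)=\F_2[t_1,t_2]/(t_1^4,t_2^2),\qquad P(2)=\F_2[t_1,t_2,t_3]/(t_1^8,t_2^4,t_3^2).
\]
These are the duals of $\cA(1)$ and $\cA(2)$ with degrees doubled. Each step uses a change-of-rings isomorphism.

By Lemma~\ref{lem:selfmap},
\[
\pi_{*,*}(C(\Lambda)\otimes Z)=\F_2[\eta,w_1]/(\eta^N,w_1^{4n'}).
\]
Since $\ell(\eta)=-5$ and $\ell(w_1)=-3$, the pair $(\Lambda,\F_2)$ vanishes below $b+8$.

We have $P(1)\,\square_\Lambda\,\F_2=\F_2\{1,t_1^2\}$. The class $[t_1^2]$ has $\ell=-4$, and its cube is zero because $h_1^3=0$ in the cohomology of $\cA(1)$. By Lemma~\ref{lem:devissage}(1), the pair $(P(1),\F_2)$ vanishes below $b$.

The comodule algebra $V=P(2)\,\square_{P(1)}\,\F_2$ is exterior on $t_1^4$, $t_2^2$ and $t_3$. Let $V_0=\F_2\{1,t_1^4\}$. The coproduct formula $\Delta t_a=\sum t_p\otimes t_{a-p}^{2^p}$ shows that
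\[
V_0\subset V_0\{1,t_2^2\}\subset V_0\{1,t_2^2,t_3\}\subset V
\]
is a filtration by subcomodules, with quotients $\Sigma^{12}V_0$, $\Sigma^{14}V_0$ and $\Sigma^{26}V_0$. By Lemma~\ref{lem:devissage}(2), the pair $(P(2),V_0)$ vanishes below $b$. The class $[t_1^4]$ has $\ell=-2$, and its cube is zero because $h_2^3=0$ in the cohomology of $\cA(2)$. So $(P(2),\F_2)$ vanishes below $b-4$.

Apart from its unit, $P\,\square_{P(2)}\,\F_2=\F_2[t_1^8,t_2^4,t_3^2,t_4,\ldots]$ lies in degrees at least $16$. Filter it by degree and apply Lemma~\ref{lem:devissage}(2) with $V_0=\F_2$. It follows that $(P,\F_2)$ vanishes below $b-4$, which is the claim for $R=B$. The region $\ell<b-4$ is closed, so Lemma~\ref{lem:transfer}(1) gives the claim for every $R$.
\end{proof}

\subsection{Periodicity of the coexponents}

\begin{prop}
\label{prop:periodicity}
Let $N\geq 2$ and $e_S(n')\geq N$. If $12n>5N+4$, then $e_R(n)\geq N$ if and only if $e_R(n+n')\geq N$.
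\end{prop}

\begin{proof}
The value of $\ell$ on the bidegree $(20(n+n'),12(n+n'))$ is $-12n-12n'$, which is less than $-5N-12n'-4$. By Lemma~\ref{lem:line}, the map
\[
\psi\colon\pi_{20n,12n}(R/\eta^N)\to\pi_{20(n+n'),12(n+n')}(R/\eta^N)
\]
is surjective. Since $r(\psi x)=w_1^{4n'}r(x)$, the map $r$ is non-zero on the source if and only if it is non-zero on the target. Now apply Lemma~\ref{lem:lift}.
\end{proof}

\section{The Adams--Novikov \texorpdfstring{$E_2$}{E2}-page}
\label{sec:ANSS}

The group $\pi_{s,w}(S/\tau)$ is the Adams--Novikov $E_2$-page in stem $s$ and filtration $2w-s$, and $\eta$ acts on it as $\alpha_1$. The image $\bar\gamma_n$ of $\gamma_n$ lies in stem $20n-2$ and filtration $4n$. It is the element called $a_n$ in \cite[Section 8]{IKLRZ}. In the same way, $\pi_{*,*}(S/(2,\tau))=\Ext_{BP_*BP}(BP_*,BP_*/2)$ is the cohomology of the moduli stack of formal groups in characteristic $2$.

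\begin{cor}
\label{cor:ANSS}
Let $n=2^ik$ with $k\geq 3$ odd.
\begin{enumerate}
\item The $\alpha_1$-coexponent of $\bar\gamma_n$ is $6\cdot 2^i-1$ or $6\cdot 2^i$. It depends only on $i$, and it is at least the $\eta$-coexponent of $\gamma_n$.
\item The reduction of $\bar\gamma_n$ modulo $2$ is non-zero, and its $\alpha_1$-coexponent is exactly $6\cdot 2^i$.
\end{enumerate}
\end{cor}

\begin{proof}
The two coexponents are $e_{S/\tau}(n)$ and $e_{S/(2,\tau)}(n)$. Apply Lemma~\ref{lem:gamma}(2) and Theorem~\ref{thm:main}.
\end{proof}

Corollary~\ref{cor:intro} is this statement with $q=2n$ and $v=i+1$.

\end{document}
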